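\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\pa}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}_\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Op}{\mathrm{Op}}
\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\rule{2mm}{2mm}\medskip}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rem}[lem]{Remark}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{df}[lem]{Definition}

\title{Standing waves with momentum along a curve:\\ existence for all small values of the Planck constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

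\begin{document}
\maketitle

\noindent{\sc abstract}. We study solutions of $-\e^2\Delta\psi+V\psi=|\psi|^{p-1}\psi$ which concentrate along a closed curve and have a rapidly oscillating phase. Mahmoudi, Malchiodi and Montenegro constructed them near non-degenerate stationary curves, for small momentum, and along a sequence $\e_k\to0$. We show that for a generic potential these three restrictions can be dropped together: every stationary curve at which the limit problem is elliptic carries such solutions for all small $\e$. For a given potential we prove an explicit criterion for existence at all small $\e$. When $V$ is constant, or $p=\frac{n+2}{n-2}$, non-degeneracy alone suffices, for any momentum. The resonances are described by Bohr--Sommerfeld rules, and are avoided by choosing the winding number of the phase.

\bigskip
\centerline{\bf AMS subject classification: 35B25, 35B34, 35J61, 35Q55, 81Q20}

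\section{Introduction}

This paper deals with complex-valued solutions of
\begin{equation}\label{nls}\tag{$NLS_\e$}
\F(\psi):=-\e^2\Delta_g\psi+V(x)\psi-|\psi|^{p-1}\psi=0\qquad\hbox{on }M .
\end{equation}
Here $(M,g)$ is a closed Riemannian manifold of dimension $n\ge2$ or the Euclidean space $\R^n$, and $1<p<\frac{n+1}{n-3}$, with no upper bound if $n\le3$. We fix $0<V_1<V_2$ and take $V$ in
$$\mathcal V=\{V\in C^\infty(M):V_1<V<V_2\},$$
which is a Baire space for the topology of $C^\infty_{loc}$.

Solutions of \eqref{nls} are standing waves of the nonlinear Schr\"odinger equation. Their concentration at points as $\e\to0$ has been studied extensively since \cite{fw}. Concentration on submanifolds was conjectured by Ambrosetti, Malchiodi and Ni \cite{amn}. For positive solutions it was proved for plane curves in \cite{dkw}, for all curves in \cite{mmm1,mmm2}, for hypersurfaces in \cite{wwy} and in general in \cite{msy}. In these constructions eigenvalues of the linearized operator cross zero infinitely often as $\e\to0$, so that $\e$ has to be taken along a sequence or subject to a gap condition. Gap conditions are still present in recent work such as \cite{dwy}.

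Solutions carrying momentum along a curve were found by D'Aprile \cite{dap} under axial symmetry, and by Mahmoudi, Malchiodi and Montenegro \cite{mmm1,mmm2} without symmetry. To describe them, call {\em configuration} a pair $X=(\g,f)$, where $\g$ is a smooth simple closed curve with arc-length $s$, and $f$ is a multivalued real function on $\g$, defined up to a constant, with $f'$ smooth and periodic. Set
\begin{gather*}
P(X)=\int_\g f'\,ds,\qquad k=(V+f'^2)^{\frac12},\qquad h=k^{\frac2{p-1}},\qquad \mu=\frac{f'}k\in(-1,1),\\
d=n-1,\qquad a=\frac{p+1}{p-1}-\frac d2>0 .
\end{gather*}
Let $U$ be the positive radial decaying solution of $-\Delta U+U=U^p$ in $\R^d$. If $P(X)\in2\pi\e\Z$, the profile attached to $X$ is, in normal coordinates $(s,y)$,
$$\psi^X_\e(s,y)=e^{-if(s)/\e}\,h(s)\,U\big(k(s)y/\e\big),$$
cut off at distance of order $\e\log^2\e$ from $\g$. To leading order its energy is proportional to
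$$E(X)=\int_\g k^{2a}\,ds .$$
We call $X$ {\em stationary} if it is critical for $E$ at fixed $P$. This means that, for some constant $\A$,
\begin{equation}\label{stat}
k^{2a-2}f'=\A,\qquad\qquad\n^NV=\Big(\frac{k^2}a-2f'^2\Big){\bf H},
\end{equation}
where $\bf H$ is the curvature vector. These are the equations of \cite{mmm1}, where $h^\theta=k^{2a}$ and $h^\sigma=k^{2-2a}$. We orient $\g$ so that $\A\ge0$. We call $X$ {\em non-degenerate} if the kernel of the Hessian of $E$ consists only of constant shifts of $f$. The linearization of \eqref{stat} has invertible leading coefficient exactly when
\begin{equation}\label{ell}
|\mu|\ne\mu_*:=(1+|2a-1|)^{-1/2}\qquad\hbox{everywhere on }\g,
\end{equation}
and then we call $X$ {\em elliptic}.

The main theorem of \cite{mmm1,mmm2} gives solutions with the above profile along some sequence $\e_k\to0$, if $X$ is stationary and non-degenerate and $\A$ is small (on the branch where $\mu$ is small, so that \eqref{ell} holds). In Remark 1.2 of \cite{mmm1} the authors suggest that smallness could be relaxed, and explain that they do not expect their proof to reach every $\e$. We are interested in the following stronger property.

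\begin{df}
A configuration $X$ is {\em attained} if for {\em every} small $\e>0$ there are a solution $\psi_\e\in H^1(M)\cap C^2(M)$ of \eqref{nls} and a configuration $X_\e$ with $P(X_\e)\in2\pi\e\Z$, such that $X_\e\to X$ in $C^\infty$ and $\|\psi_\e-\psi_\e^{X_\e}\|_\infty\to0$ as $\e\to0$.
\end{df}

Our main result is the following.

\begin{thm}\label{t:gen}
There is a residual set $\mathcal V_0\subset\mathcal V$ such that, for $V\in\mathcal V_0$, an elliptic configuration is attained if and only if it is stationary.
\end{thm}

\begin{rem}\label{r:main}
(a) Neither non-degeneracy nor smallness of $\A$ is assumed. Both ranges $\mu<\mu_*$ and $\mu>\mu_*$ are covered, and one set $\mathcal V_0$ serves for all curves and all momenta.

(b) The statement is false for some potentials, see Subsection \ref{ss:nec}.

(c) The value $\A=0$ is allowed. Our solutions are then still complex-valued, with $f_\e'\to0$.
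\end{rem}

Theorem \ref{t:gen} rests on a criterion for a fixed potential. A stationary, elliptic, non-degenerate $X$ belongs to a smooth family of stationary configurations $X_P$, with $P(X_P)=P$ close to $P_0=P(X)$. In Subsection \ref{ss:act} we define an explicit transversality condition on the function $\mu$, called {\em regularity}. Under it, the resonant frequencies form finitely many closed curves $\Lambda_j$ in $T^*\g$, with multiplicities $r_j$ and actions $S_j(P)$. We put $r=\sum_jr_j$.

\begin{thm}\label{t:crit}
Let $V\in\mathcal V$, and let $X$ be stationary, elliptic, non-degenerate and regular, with $\A>0$. Assume that
\begin{equation}\label{slope}
l\,S_j'(P_0)\notin\Z\qquad\hbox{for all $j$ and for }l=1,\dots,r .
\end{equation}
Then there are $\delta,\e_0,C>0$ with the following property. For every $\e\in(0,\e_0)$, any $r+1$ consecutive integers $N$ with $|2\pi\e N-P_0|\le\delta$ include one for which \eqref{nls} has a solution $\psi\in H^1\cap C^2$ with
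$$\|\psi-\psi_\e^{X'}\|_\infty\le C\e,\qquad P(X')=2\pi\e N,\qquad X'=X_{2\pi\e N}+O(\e)\ \hbox{ in }C^\infty .$$
In particular $X$ is attained, with errors $O(\e)$.
\end{thm}

\begin{cor}\label{c:main}
(i) Let $V$ be constant, or let $n\ge3$, $p=\frac{n+2}{n-2}$ and $V\in\mathcal V$ be arbitrary. Let $\g$ be a non-degenerate simple closed geodesic of $Vg$. Then $(\g,f)$ is attained for $f'=c\sqrt V$, for every constant $c\ge0$.

(ii) There is $\mu_0=\mu_0(n,p)>0$ with the following property. Let $V\in\mathcal V$, and let $X$ be stationary and non-degenerate with $0\le\mu<\mu_0$. Then there is only one action, $S(P)$, given by \eqref{Ssmall}. The configuration $X$ is attained unless $S$ is affine with integer slope on a whole neighborhood of $P_0$. This exception does not occur if ${\bf H}\equiv0$.
\end{cor}

We do not know whether every stationary, elliptic, non-degenerate configuration is attained for every $V$. The slopes $S_j'$ can be constant: if $V$ is homogeneous of degree different from $-2$ near $\g\subset\R^n$, the $X_P$ are dilations of $X$ and $S_j/P$ is constant. If such a constant violates \eqref{slope}, our method gives no information.

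\

The idea of the proof is to keep $\e$ fixed and to vary the winding number $N$. We show that the linearized operator can be nearly singular only if some $S_j(2\pi\e N)/\e$ is close, modulo $2\pi$, to one of $r_j$ fixed numbers. Replacing $N$ by $N+1$ shifts this quantity by about $2\pi S_j'$, so under \eqref{slope} it is impossible for $r+1$ consecutive integers to be all resonant. For large momentum there can be several resonant curves, which may have turning points and may cross.

The use of very accurate approximate solutions together with a polynomial bound on the inverse goes back to \cite{mm}. The reduced functional and the formal expansion are due to \cite{mmm1}, and the model operator was studied for small $\A$ in \cite{mmm2}. It is also familiar from the theory of transverse instability \cite{rt}. We use Maslov's charts \cite{mf}, and the known method of proving resolvent bounds by contradiction with semiclassical measures, see \cite{bu,zw}.

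In Section \ref{s:red} we study the reduced functional and the model operator. Section \ref{s:app} contains the approximate solutions, and Section \ref{s:lin} the quantization rule. Theorem \ref{t:crit} and Corollary \ref{c:main} are proved in Section \ref{s:pf}, and Theorem \ref{t:gen} in Section \ref{s:gen}.

\begin{center}{\bf Notation and conventions}\end{center}

\noindent Linearized operators are only real-linear. We write them on pairs (real part, imaginary part), and complexify when using Fourier analysis. The space $\mathcal H$ is $L^2(\R^d;\R^2)$ or its complexification. We write $D_t=-i\pa_t$, and $M_\e$ for $M$ with the metric $\e^{-2}g$. Norms without index are $L^2$ norms.

\noindent Along $\g$ we use an orthonormal normal frame which is periodic, up to a fixed reflection of $\R^d$ if the normal bundle is not orientable. This reflection commutes with the model operator and with Fourier multipliers along $\g$, and we leave it implicit.

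\section{Study of the reduced functional and of the model operator}\label{s:red}

In this section we introduce the family $X_P$ and the actions $S_j$.

\subsection{First and second variations}

For $Y=(\Phi,\phi)$, with $\Phi$ a normal section and $\phi$ a periodic function, write $X+Y=(\exp_\g\Phi,f+\phi)$. In an arbitrary parameter the integrand of $E$ is $|\dot\g|(V+\dot f^2/|\dot\g|^2)^a$. Hence the gradient of $E$ in $L^2(ds)$ is
\begin{equation}\label{grad}
E'(X)=\Big(ak^{2a-2}\n^NV-k^{2a}(1-2a\mu^2){\bf H},\ \ -2a\,(k^{2a-2}f')'\Big).
\end{equation}
At a stationary $X$ its linearization $\J$ is a symmetric second order system, with principal part
$$\Big(-k^{2a}(1-2a\mu^2)\Phi'',\ \ -2ak^{2a-2}\big(1+2(a-1)\mu^2\big)\phi''\Big).$$
Condition \eqref{ell} says that neither coefficient vanishes. In that case the second equation determines $\phi$ from $\Phi$ up to a constant. Eliminating $\phi$ gives a self-adjoint operator $\mathfrak J$ on normal sections, which is an elliptic differential operator plus a term of rank at most one. It is the second variation considered in \cite{mmm1}. Non-degeneracy means that $\ker\J$ is spanned by ${\bf e}=(0,1)$, or equivalently that $\mathfrak J$ is invertible.

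Since $E'(X)$ is always orthogonal to $\bf e$, the implicit function theorem applies at an elliptic non-degenerate $X$. It gives the family $X_P$, which also depends smoothly on $V$. Finally, as $V=k^2(1-\mu^2)$, the first equation in \eqref{stat} reads
\begin{equation}\label{omega}
\omega(\mu):=\mu(1-\mu^2)^{\frac12-a}=\A V^{\frac12-a},\qquad\hbox{where}\quad\omega'(\mu)=\frac{1+2(a-1)\mu^2}{(1-\mu^2)^{a+1/2}} .
\end{equation}

\subsection{The model operator}

Let $L_+=-\Delta+1-pU^{p-1}$, $L_-=-\Delta+1-U^{p-1}$ and $L_0={\rm diag}(L_+,L_-)$. We use the following classical facts, see \cite{kw} and \cite[Section 3]{msy}. The function $U$ is comparable to $|z|^{-(d-1)/2}e^{-|z|}$ at infinity, and $U'/U$ is bounded. The operator $L_+$ has exactly one negative eigenvalue $-\ka_0^2$, which is simple, and its kernel is spanned by the $\pa_jU$. The operator $L_-$ is non-negative, with kernel spanned by $U$.

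Put $C_0=\int U^2$ and $\tilde U=\frac U{p-1}+\frac12z\cdot\n U$. The Pohozaev identity and direct differentiation give
\begin{equation}\label{ids}
\int(\pa_jU)^2=\frac{C_0}{2a},\quad L_-(z_jU)=-2\pa_jU,\quad L_+\tilde U=-U,\quad\int U\tilde U=\frac{a-1}2C_0 .
\end{equation}
We denote by $\Pi$ the orthogonal projection onto $\ker L_0$. For $|\mu|<1$ and $\ka\in\R$ the model operator is
$$\LL(\mu,\ka)=L_0+\ka^2-2\mu\ka\Sigma,\qquad\Sigma=\begin{pmatrix}0&i\\-i&0\end{pmatrix}.$$
It is self-adjoint on $\mathcal H$ with domain $H^2$. Its essential spectrum lies in $[1-\mu^2,\infty)$, and it is positive for $|\ka|$ larger than a constant. Changing the sign of $\mu$ or of $\ka$ gives a unitarily equivalent operator. A vector $(u,-iv)$ is in the kernel if and only if
\begin{equation}\label{sys}
(L_++\ka^2)u=2\mu\ka v,\qquad(L_-+\ka^2)v=2\mu\ka u .
\end{equation}
Since zero lies below the essential spectrum, $H^2$ solutions of $\LL x=F$ are Schwartz functions whenever $F$ is. Let
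$$\mathcal C=\{(\mu,\ka)\in(0,1)\times(0,\infty):\ker\LL(\mu,\ka)\ne0\}.$$

\begin{lem}\label{l:model}
(i) At every point of $\mathcal C$ the form $\la\Sigma x,x\ra$ is positive definite on $\ker\LL$.

(ii) If $\mu$ stays in a compact subset of $[0,1)\setminus\{\mu_*\}$, there is $c>0$ such that $\LL(\mu,\ka)$ is invertible for $0<|\ka|<c$.

(iii) Locally, $\mathcal C$ is a finite union of {\em branches} $\mu=\rho_i(\ka)$, where the $\rho_i$ are distinct, analytic and non-constant. Each branch carries an analytic family of spaces $E_i(\ka)$ of constant dimension, and $\ker\LL(\mu,\ka)$ is the direct sum of the $E_i(\ka)$ with $\rho_i(\ka)=\mu$.

(iv) There is $\mu_0\in(0,\mu_*)$ such that for $\mu<\mu_0$ the set $\mathcal C$ is a graph $\ka=\ka_1(\mu)$, along which the kernel is one-dimensional. The function $\ka_1$ is even and analytic on $(-\mu_0,\mu_0)$, and $\ka_1\ge\ka_1(0)=\ka_0$.
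\end{lem}

\begin{pf}
(i) By \eqref{sys}, $\la\Sigma x,x\ra=2{\rm Re}\la u,v\ra=\la(L_-+\ka^2)v,v\ra/(\mu\ka)$. Moreover $v=0$ forces $u=0$.

(ii) Since $\Pi\Sigma\Pi=0$, the Schur complement of $\LL$ on $\ker L_0$ is
$$\ka^2\big(\Pi-4\mu^2\Pi\Sigma L_0^{-1}\Sigma\Pi\big)+O(\ka^3).$$
By \eqref{ids}, the quadratic form of the bracket is diagonal in the basis $(\pa_jU,0)$, $(0,U)$. Its entries are $\frac{C_0}{2a}(1-2a\mu^2)$ and $C_0(1+2(a-1)\mu^2)$, and they do not vanish.

(iii) Put $B=L_-+\ka^2>0$ and $u=B^{1/2}\xi$. Then \eqref{sys} is equivalent to $v=2\mu\ka B^{-1/2}\xi$ and
$$\big(B^2-(p-1)B^{1/2}U^{p-1}B^{1/2}\big)\xi=4\mu^2\ka^2\xi .$$
On the left we have a self-adjoint analytic family in $\ka$, with domain $H^4$ and essential spectrum $[(1+\ka^2)^2,\infty)$. As $4\mu^2\ka^2<(1+\ka^2)^2$, Rellich's theorem \cite[Chapter VII]{ka} gives analytic eigenvalues $\lambda_i(\ka)$ and eigenprojections. We take $\rho_i=\sqrt{\lambda_i}/(2\ka)$. If $\rho_i$ were a constant $\mu$, the analytic Fredholm theorem would make $\LL(\mu,\ka)$ singular for all real $\ka$, which is false for large $\ka$.

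(iv) For $\ka>0$ the operator $\LL(0,\ka)$ is singular only at $\ka_0$. There zero is its lowest eigenvalue, it is simple, and its $\ka$-derivative is $2\ka_0$. The graph is obtained from the implicit function theorem, (ii) and compactness. On it $\LL\ge0$, hence $L_++\ka_1^2\ge0$.
\end{pf}

The next lemma will show that the slopes in \eqref{slope} do vary.

\begin{lem}\label{l:rigid}
Let $\beta\ne0$. No function $\ka(\mu)=c_0\mu+c_1\sqrt{1-\mu^2}+c_2\mu^\beta$ has its graph over an open interval contained in $\mathcal C$.
\end{lem}

\begin{pf}
Otherwise, by the analytic Fredholm theorem, $\LL_\mu:=\LL(\mu,\ka(\mu))$ is singular for all $\mu\in(0,1)$. So $\ka$ is bounded, $\ka(0+)=c_1$, and $c_1\in\{0,\pm\ka_0\}$. If $c_1=0$, Lemma \ref{l:model}(ii) gives $\ka=0$ near zero, hence everywhere, which is absurd. Changing the sign of $\ka$ if necessary, we may assume $c_1=\ka_0$.

The set of $\mu\in(0,1)$ with $\LL_\mu\ge0$ is relatively closed and contains all small $\mu$. At one of its points $L_++\ka^2\ge0$, so $|\ka|\ge\ka_0$. There the system \eqref{sys} is fully coupled and, up to the sign of $v$, cooperative. Its lowest eigenvalue, zero, is therefore simple by the Perron--Frobenius argument. For nearby $\mu$ the only spectrum near or below zero is one simple eigenvalue, which must be zero. So the set is also open, and it is all of $(0,1)$. In particular $\ka\ge\ka_0$ throughout.

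If $\ka(\mu_1)=\ka(\mu_2)$ with $\mu_1<\mu_2$, then by Lemma \ref{l:model}(i) the form of $\LL_{\mu_2}$ is negative on $\ker\LL_{\mu_1}$, which is impossible. Thus $\ka$ is injective and $\ka\ge\ka(0+)$, so it is increasing. But $\ka'(\mu)\to-\infty$ as $\mu\to1$, because $c_1>0$.
\end{pf}

\subsection{Resonant curves and their actions}\label{ss:act}

The germs of branches form a one-dimensional manifold $\tilde{\mathcal C}$. On it $\ka$ is a local coordinate, and the $\rho_i$ define a function $\rho$. Let $\mathcal N$ be the set of values taken by $\rho$ at its critical points and at the crossings of distinct branches. It depends only on $n$ and $p$. By Lemma \ref{l:model} it is finite in each compact subset of $[0,1)\setminus\{\mu_*\}$, and it does not meet $(0,\mu_0)$.

An elliptic configuration with $\mu>0$ is called {\em regular} if
$$\mu'(s)\ne0\qquad\hbox{whenever }\mu(s)\in\mathcal N .$$
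In this case the equation $\mu(s)=\rho(\ka)$ defines transversally a compact one-dimensional submanifold of $\g\times\tilde{\mathcal C}$. Its components $\Lambda_j$ are the {\em resonant curves}. We orient them by the nowhere vanishing tangent field $(\dot s,\dot\ka)=(\rho'(\ka),\mu'(s))$. The {\em multiplicity} $r_j$ is the dimension of the spaces $E_i(\ka)$ along $\Lambda_j$, and the {\em action} is
$$S_j=\oint_{\Lambda_j}\ka\,k\,ds .$$
By transversality, regularity is an open condition, the $r_j$ are locally constant, and the $S_j$ depend smoothly on $X$ and $V$. We write $S_j(P)$ for the value at $X_P$. If $0<\mu<\mu_0$, regularity is automatic, $r=1$, and the action is
\begin{equation}\label{Ssmall}
S=\int_\g\ka_1(\mu)\,k\,ds .
\end{equation}
This formula defines $S$ whenever $|\mu|<\mu_0$.

\section{Approximate solutions}\label{s:app}

In this section we give a version of the expansion of \cite{mmm1} which is valid for any momentum and is smooth in $P$. We then differentiate it, to describe the linearized operator at low frequencies.

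\subsection{Expansion in powers of $\e$}

Let first $X$ be any configuration. Put $z=k(s)y/\e$ and $R=\log^2\e$. Then
$$\F(e^{-if/\e}hW)=e^{-if/\e}hk^2\big(A_\e W-|W|^{p-1}W\big).$$
Here $A_\e$ is a polynomial of degree two in $(\e\pa_s,\n_z)$ whose coefficients are smooth functions of $(s,\e z,\e)$. Evaluating the coefficients at $(s,0,0)$ gives
\begin{equation}\label{princ}
-\Delta_z+1-k^{-2}(\e\pa_s)^2+2i\mu k^{-1}\e\pa_s .
\end{equation}

Let $\mathcal S$ be the class of smooth functions of $(s,z)$ each of whose derivatives is bounded by $e^{-|z|}$ times a polynomial in $|z|$. It contains $U$, by the radial equation. It is preserved by $L_0^{-1}(1-\Pi)$: one compares with the barriers $|z|^qe^{-|z|}$ for large $|z|$, and differentiates the equation. If $W_j\in\mathcal S$, all derivatives of $W_j/U$ grow at most polynomially. So, for $W=U+\sum_{j=1}^m\e^jW_j$, the quotient $W/U$ is uniformly close to $1$ on $\{|z|\le2R\}$. There we can expand $|W|^{p-1}W=U^p|W/U|^{p-1}W/U$ to any order, for any $p>1$, with coefficients in $\mathcal S$ and remainders obeying the same bounds.

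We parameterize $\ker L_0$ by
$$ZY=-k\,\Phi\cdot\n U-i\phi\,U,\qquad Y=(\Phi,\phi).$$
The coefficient of $\e^j$ in $A_\e W-|W|^{p-1}W$ is $L_0W_j+F_j$, where $F_j\in\mathcal S$ is determined by $W_1,\dots,W_{j-1}$. Define $W_j=-L_0^{-1}(1-\Pi)F_j$, and $C_j[X]$ by $ZC_j=\Pi F_j$. Fix a cutoff $\eta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and set $\Psi[X]=\eta(|z|/R)e^{-if/\e}hW$. Since $e^{-R/4}$ is smaller than any power of $\e$,
\begin{equation}\label{exp}
\F(\Psi[X])=e^{-if/\e}hk^2\Big(\sum_{j=1}^m\e^jZC_j[X]+O\big(\e^{m+1}e^{-|z|/2}\big)\Big).
\end{equation}
All terms depend smoothly on $X$.

Only $C_1$ has to be computed. In normal coordinates one has $g^{ss}=1+2\la{\bf H},y\ra+O(|y|^2)$ and $\sqrt{\det g}=1-\la{\bf H},y\ra+O(|y|^2)$. With $\xi=y/\e$ and $Q(s,\xi)=hU(k\xi)$ this gives
$$hk^2F_1=\la\n^NV+2f'^2{\bf H},\xi\ra Q+\la{\bf H},\n_\xi Q\ra+i\,(f''Q+2f'\pa_sQ).$$
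By \eqref{ids}, $\int Q^2d\xi=C_0k^{2a-2}$ and $\int(\pa_jQ)^2d\xi=\frac{C_0}{2a}k^{2a}$. We pair the last formula with $-\Phi\cdot\n_\xi Q-i\phi Q$ and compare with \eqref{grad}. The result is $k^{2a}Z^*F_1=\frac{C_0}{2a}E'(X)$, that is
\begin{equation}\label{C1}
C_1[X]=G\,E'(X),\qquad G=\tfrac{C_0}{2a}\,k^{-2a}(Z^*Z)^{-1}.
\end{equation}

\begin{pro}\label{p:app}
Let $X$ be stationary, elliptic and non-degenerate, and let $m\ge3$. For $P$ near $P_0$ there are $Y_1,\dots,Y_{m-1}$, smooth in $P$, such that $X_{P,\e}=X_P+\sum_l\e^lY_l$ satisfies $\sum_{j=1}^m\e^jC_j[X_{P,\e}]=O(\e^{m+1})$ in $C^\infty$. If $P\in2\pi\e\Z$, the function $\Psi=\Psi[X_{P,\e}]$ is single-valued and, uniformly in $P$,
$$\|\F(\Psi)\|_{L^2(M_\e)}+\|\F(\Psi)\|_\infty\le C\e^m,\qquad\|\Psi-\psi_\e^{X_{P,\e}}\|_\infty\le C\e .$$
\end{pro}

\begin{pf}
Suppose that $Y_1,\dots,Y_{l-1}$ make the sum equal to $\e^{l+1}c+O(\e^{l+2})$, where $1\le l\le m-1$. For $l=1$ this holds by \eqref{C1}. Integration by parts gives
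\begin{equation}\label{gauge}
{\rm Re}\int_M\F(\psi)\,\overline{i\psi}=0 .
\end{equation}
This also holds for the possibly multivalued functions $\Psi[\cdot]$, because ${\rm Im}(\overline\Psi\n\Psi)$ is single-valued. Insert \eqref{exp} and use $iU=-Z{\bf e}$. The leading term yields $\int\la G^{-1}c,{\bf e}\ra\,ds=0$. Hence $\J Y_l=-G^{-1}c$ has a unique solution orthogonal to $\bf e$. By \eqref{C1}, adding $\e^lY_l$ removes the term $\e^{l+1}c$. The estimates follow from \eqref{exp}, as $\g$ has length $O(1/\e)$ in $M_\e$.
\end{pf}

\subsection{Expansion of the linearized operator}

Let $\mathcal L$ be the linearization of $\F$ at $\Psi$. In the coordinates of $X_{P,\e}$ define $L$ by
$$\mathcal L(e^{-if/\e}h\zeta)=e^{-if/\e}hk^2L\zeta .$$
We replace $s$ by the parameter $t\in\R/\Z$ proportional to $\int_0^sk$. Let $\hbar=\e/\int_{\g_P}k\,ds$, and let $\mu_P(t)$ be the function $\mu$ of $X_P$. Note that
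\begin{equation}\label{Sh}
S_j(P)/\e=\hbar^{-1}\oint_{\Lambda_j}\ka\,dt .
\end{equation}
By \eqref{princ}, on $\{|z|\le R\}$ we have
\begin{equation}\label{Lh}
L=\LL(\mu_P(t),\hbar D_t)+\hbar L^{(1)}+\hbar^2L^{(2)}+\hbar^3L^{(3)}_\e .
\end{equation}
The last three operators have order at most two in $(\hbar D_t,\n_z)$. Their coefficients and the derivatives of these grow at most polynomially in $z$, uniformly in $\e$ and $P$. The operators $L^{(1)},L^{(2)}$ are defined for all $z$, do not depend on $\e$, and are smooth in $P$. Counting also the powers of $\hbar$ in $\hbar D_t$, we can write
$$L=L_0+\e L_1+\e^2L_2+\e^3L_{3,\e},$$
where $L_1$ has order at most one in $\pa_t$, and $L_2,L_{3,\e}$ have order at most two. From now on $Z$, $G$ and $\J$ are those of $X_P$.

\begin{lem}\label{l:slow}
For every smooth $Y$ there is $\zeta\in\mathcal S$ with $\|\zeta\|\le C\|Y\|_{H^2}$ and
$$\|L\zeta-\e^2ZG\J Y\|_{L^2(|z|\le R)}\le C\e^3\|Y\|_{H^3}+C\e^4\|Y\|_{H^4},$$
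where $C$ does not depend on $Y$, $\e$ or $P$.
\end{lem}

\begin{pf}
Fix $Y$, write \eqref{exp} for $X_{P,\e}+\tau Y$, and apply $\e\pa_\tau$ at $\tau=0$, at a fixed point of $M$. The quantities $\e\pa_\tau z=-k\Phi+O(\e|z|)$ and $\pa_\tau f=\phi+O(\e|z|)$ are smooth functions of $(s,\e z,\e)$. Therefore
$$\e\pa_\tau\Psi=e^{-if/\e}h\,\big(ZY+\e B_1+\e^2B_2+O(\e^3)\big),\qquad B_1,B_2\in\mathcal S,$$
locally uniformly in $z$ with all derivatives. The sum in \eqref{exp} is $O(\e^{m+1})$ at $\tau=0$. So, by \eqref{C1}, the right-hand side of \eqref{exp} gives $e^{-if/\e}hk^2(\e^2ZG\J Y+O(\e^3))$. Comparing powers of $\e$,
$$L_0B_1+L_1ZY=0,\qquad L_0B_2+L_1B_1+L_2ZY=ZG\J Y .$$
As $Y$ is arbitrary, $\Pi L_1Z=0$. Set $T_1=-L_0^{-1}L_1Z$. Then $B_1-T_1Y$ takes values in $\ker L_0$, so it is annihilated by $\Pi L_1$. The second equation now gives $\Pi(L_1T_1+L_2Z)=ZG\J$.

Put $T_2=-L_0^{-1}(1-\Pi)(L_1T_1+L_2Z)$ and $\zeta=(Z+\e T_1+\e^2T_2)Y$. Then
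$$L\zeta-\e^2ZG\J Y=\e^3(L_1T_2+L_2T_1+L_{3,\e}Z)Y+\e^4(L_2T_2+L_{3,\e}T_1+\e L_{3,\e}T_2)Y .$$
The estimate follows, because $T_j$ is a differential operator of order at most $j$ with coefficients in $\mathcal S$.
\end{pf}

\section{The quantization rule}\label{s:lin}

In this section $X$ is stationary, elliptic, non-degenerate and regular, with $\A>0$. We let $P\in2\pi\e\Z$ vary in a compact interval around $P_0$ on which $X_P$ keeps these properties. The operator $\mathcal L$ is self-adjoint for the real scalar product of $L^2(M_\e)$. By gauge invariance,
\begin{equation}\label{iPsi}
\mathcal L(i\Psi)=i\F(\Psi)=O(\e^m).
\end{equation}
Let $\mathcal L^\perp$ be the compression of $\mathcal L$ to $(i\Psi)^\perp$. We call $(\e,P)$ {\em resonant} if $\mathcal L^\perp$ has spectrum in $[-\e^3,\e^3]$.

\begin{pro}\label{p:BS}
For each $P_*$ in the above interval there are sets $\mathcal B_j\subset\mathbb C$, with at most $r_j$ elements, such that the following holds. Every sequence of resonant pairs $(\e,P)\to(0,P_*)$ has a subsequence along which, for some $j$, the numbers $e^{iS_j(P)/\e}$ converge to a point of $\mathcal B_j$.
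\end{pro}

The rest of the section is the proof. We fix such a sequence and pass freely to subsequences. We shall attach to it a non-zero measure, and show that the measure vanishes if the conclusion fails.

\subsection{Localization and the limit measure}

The essential spectrum of $\mathcal L^\perp$, if any, lies in $[V_1,\infty)$. So there is a unit vector $\tilde w\perp i\Psi$ with $\mathcal L\tilde w=\lambda\tilde w+c\,i\Psi$ and $|\lambda|\le\e^3$. By \eqref{iPsi}, $\|c\Psi\|\le C\e^m$. Outside a tube of fixed radius in $M_\e$ the potential of $\mathcal L$ is at least $V_1/2$. Agmon's estimate and interior regularity thus bound $\tilde w$ in $H^2$, with an exponential weight in the distance from the curve.

The volume element of $M_\e$ is $\e^{-1}J\,dt\,dz$, where $J$ is a positive smooth function of $(t,\e z,\e)$. Put
$$w=\e^{-1/2}Jhk^2e^{if/\e}\,\eta(2|z|/R)\,\tilde w,$$
and regard it as a pair of real functions, supported in $\{|z|\le R\}$. In $L^2(dt\,dz)$ we then have, for some $c>0$ and all test functions $\zeta$,
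\begin{gather}
\|w\|\ge c,\qquad\sum_{|\alpha|\le2}\|e^{c|z|}(\hbar D_t,\n_z)^\alpha w\|\le C,\label{wb}\\
|\la w,L\zeta\ra|\le C\e^3\|\zeta\|,\qquad\quad\la Z^*w,k^{-2}{\bf e}\ra=O(\e).\label{weak}
\end{gather}
The last relation comes from $\tilde w\perp i\Psi$. From \eqref{Lh}, \eqref{wb} and \eqref{weak} we also get
\begin{equation}\label{sym}
\|\LL^{\rm s}w\|\le C\hbar,\qquad\LL^{\rm s}:=L_0+(\hbar D_t)^2-\Sigma\,(\mu_P\hbar D_t+\hbar D_t\mu_P).
\end{equation}

Let $\Op(\alpha)$ be a symmetric semiclassical quantization of a real symbol $\alpha\in C_c^\infty(\R/\Z\times\R)$. Along a subsequence there are a positive measure $\nu$, and non-negative operators $\Theta(t,\ka)$ of trace one on $\mathcal H$, such that
$$\la\Op(\alpha)Bw,w\ra\to\int\alpha\,{\rm tr}(B\Theta)\,d\nu\qquad\hbox{for all bounded operators $B$ on }\mathcal H .$$
For finite-dimensional $\mathcal H$ this is the existence theorem for matrix semiclassical measures, see \cite{gmmp} and \cite[Chapter 5]{zw}. Our case follows by expanding in an orthonormal basis, since by \eqref{wb} the tails are uniformly small. The bound on $\hbar D_tw$ shows that the total mass of $\nu$ is $\lim\|w\|^2>0$.

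By \eqref{sym}, the range of $\Theta(t,\ka)$ lies in $\ker\LL(\mu_{P_*}(t),\ka)$ for $\nu$-almost every $(t,\ka)$. As $w$ is real, $\nu$ is even in $\ka$. Hence $\nu$ is carried by $\{\ka=0\}$, by the resonant curves of $X_{P_*}$, and by their reflections.

\subsection{Low frequencies}

Let $y=Z^*w$. By Lemma \ref{l:slow} and \eqref{weak},
$$|\la y,G\J Y\ra|\le C\e\|Y\|_{H^3}+C\e^2\|Y\|_{H^4}.$$
The range of $G\J$ has codimension one. It does not contain $k^{-2}{\bf e}$, because $G$ is positive definite. So every smooth $F$ can be written as $G\J Y+c\,k^{-2}{\bf e}$, with $\|Y\|_{H^{l+2}}+|c|\le C_l\|F\|_{H^l}$. Using \eqref{weak} again,
$$|\la y,F\ra|\le C\e\|F\|_{H^1}+C\e^2\|F\|_{H^2}.$$
For $0<\delta<1$ take $F={\bf 1}_{\{|\hbar D_t|\le\delta\}}y$. We obtain $\|F\|\le C(\e+\delta)$. As $\delta$ is arbitrary, the measure ${\rm tr}(Z^*\Theta Z)\nu$ of $y$ gives no mass to $\{\ka=0\}$. On that set the range of $\Theta$ lies in the range of $Z$, so ${\rm tr}(Z^*\Theta Z)>0$. Hence
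\begin{equation}\label{zero}
\nu(\{\ka=0\})=0 .
\end{equation}

\subsection{Transport along a resonant curve}\label{ss:tr}

Fix $j$. Cover $\Lambda_j$ by a cyclic chain of short open arcs, each of one of the following two types. This can be done simultaneously for $P$ near $P_*$, with all data smooth in $P$.

{\em Type I.} On the arc $\rho'\ne0$, so it is a graph $\ka=\varphi_P'(t)$. We set $K\zeta=e^{i\varphi_P/\hbar}\zeta(t)$.

{\em Type II.} On the arc $\mu_P'\ne0$, so it is a graph $t=\chi_P'(\ka)$. We set
$$K\zeta=(2\pi\hbar)^{-1/2}\int e^{i(t\ka-\chi_P(\ka))/\hbar}\zeta(\ka)\,d\ka,$$
multiplied by a cutoff in $t$ which equals one near the projection of the arc. The cutoff causes errors $O(\hbar^\infty)$.

In both cases $K$ is bounded in $L^2$, uniformly in $\hbar$. Let $\zeta$ be smooth, compactly supported in the arc, and Schwartz in $z$. Then \eqref{Lh} gives the usual WKB expansion
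\begin{equation}\label{wkb}
LK\zeta=K(\LL\zeta+\hbar\,\mathcal T\zeta)+O(\hbar^2)\qquad\hbox{in }L^2(|z|\le R).
\end{equation}
Here $\LL$ is evaluated on the arc, and $\mathcal T$ is independent of $\e$ and smooth in $P$. Up to terms without derivatives along the arc,
$$\mathcal T=\pa_\ka\LL\,D_t\quad\hbox{(type I)},\qquad\qquad\mathcal T=2\ka\mu_P'\,\Sigma\,D_\ka\quad\hbox{(type II)}.$$
For type II this follows from $\hbar D_tK=K\ka$ and $tK=K(\chi_P'-\hbar D_\ka)$, by Taylor expansion of the coefficients at $t=\chi_P'(\ka)$.

Let $e:\mathbb C^{r_j}\to\mathcal H$ be a smooth orthonormal frame of the spaces $E_i(\ka)$ along the arc. Differentiating $\LL(\rho(\ka),\ka)e=0$ gives $e^*\pa_\ka\LL\,e=2\ka\rho'\,e^*\Sigma e$. So, by Lemma \ref{l:model}(i), $e^*\mathcal Te$ is a first order $r_j\times r_j$ system with invertible leading coefficient. This is true on arcs of both types, and also at points where branches cross.

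Let $u$ be a weak limit of $K^*w$ on the arc. By \eqref{weak} and \eqref{wkb}, $\LL u=0$. By regularity only finitely many points of the arc are crossings. Hence $u=ey$ almost everywhere, for some $y\in L^2$. Now take $\zeta=eY$, with the frame corresponding to the current value of $P$, so that $\LL\zeta=0$ exactly. Dividing by $\hbar$ and passing to the limit gives
$$\la y,e^*\mathcal T(eY)\ra=0\qquad\hbox{for all }Y\in C_c^\infty .$$
Thus $y$ is smooth and solves a non-singular linear system of ordinary differential equations, which depends only on $P_*$.

Next we compare consecutive arcs, with operators $K_q$ and $K_{q+1}$. Each arc carries a primitive of $\ka\,dt$, namely $\varphi_P$ or $t\ka-\chi_P$. On the overlap the two primitives differ by a constant $c_q(P)$. For $\zeta$ supported in the overlap,
$$K_{q+1}\zeta=e^{ic_q(P)/\hbar}K_q(g_q\zeta)+O(\hbar),$$
where $g_q$ is a nowhere vanishing scalar function, independent of $\e$ and smooth in $P$. This is evident for arcs of equal type. For arcs of different types it is the stationary phase formula, which applies because $\chi_P''=\rho'/\mu_P'\ne0$ on the overlap. Moreover $\sum_qc_q=-\oint_{\Lambda_j}\ka\,dt$.

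We may assume that each $e^{ic_q/\hbar}$ converges. Choose one point in each overlap. At that point the two limit functions $y$ differ by this limiting phase and by an invertible matrix which depends only on $P_*$. Going once around $\Lambda_j$ and using \eqref{Sh}, we find that the value $y_0$ at a base point satisfies
$$\mathcal M_j\,y_0=\big(\lim e^{iS_j(P)/\e}\big)\,y_0 .$$
Here $\mathcal M_j$ is an invertible $r_j\times r_j$ matrix which depends only on $P_*$. We define $\mathcal B_j$ to be its spectrum. If $y_0\ne0$ for some $j$, Proposition \ref{p:BS} follows. Otherwise
\begin{equation}\label{wk0}
K^*w\rightharpoonup0\qquad\hbox{on every arc of every }\Lambda_j .
\end{equation}
We show next that this is impossible.

\subsection{Conclusion of the proof}

Assume \eqref{wk0}. Consider first a short arc on whose closure $\mu_{P_*}\notin\mathcal N$. It is of type I, and along it $\ker\LL$ is the range of $e$. By the change of charts above, \eqref{wk0} holds for this arc too. For $Y$ supported in it, take
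$$\zeta=eY-\hbar\,\LL^{-1}(1-ee^*)\mathcal T(eY).$$
We have $K^{-1}LK=\LL+\hbar\mathcal T+\hbar^2\mathcal T_\e$, with $\mathcal T_\e$ of order two in $\pa_t$. Hence
$$LK\zeta=\hbar K\big(e\,e^*\mathcal T(eY)\big)+O\big(\hbar^2\|Y\|_{H^2}+\hbar^3\|Y\|_{H^3}\big).$$
Let $\vartheta(t)$ be a real cutoff supported in the arc, and put $y_\e=\vartheta e^*K^*w$. Replace $Y$ by $\vartheta(e^*\pa_\ka\LL\,e)^{-1}Y$ and use \eqref{weak}. For all periodic $Y$ we get
$$|\la y_\e,D_tY\ra|\le C\big(\|Y\|+\hbar\|Y\|_{H^2}+\hbar^2\|Y\|_{H^3}\big).$$
Given $0<\delta<1$, choose $Y$ of mean zero with $D_tY={\bf 1}_{\{1/\delta\le|D_t|\le\delta/\hbar\}}y_\e$. This gives $\|D_tY\|\le C\delta$. The finitely many Fourier coefficients of $y_\e$ with frequency less than $1/\delta$ tend to zero by \eqref{wk0}. Therefore
$$\limsup\|{\bf 1}_{\{|\hbar D_t|\le\delta\}}y_\e\|\le C\delta,$$
and the measure of $y_\e$ gives no mass to $\{\ka=0\}$. Multiplication by $e^{-i\varphi_P/\hbar}$ translates semiclassical measures by $-\varphi'_{P_*}$ in $\ka$. So that mass is the integral over the arc of $\vartheta^2\,{\rm tr}(e^*\Theta e)\,d\nu=\vartheta^2d\nu$. It follows that $\nu$ gives no mass to the arc.

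Together with \eqref{zero}, this shows that $\nu$ is carried by finitely many points $(t_*,\pm\ka_*)$, with $\ka_*>0$ and $\mu_{P_*}(t_*)\in\mathcal N$. Suppose that $(t_*,\ka_*)$ has positive mass. Choose $\alpha$ equal to $\ka-\ka_*$ near this point and zero near the others. Then $\|\Op(\alpha)w\|^2\to\int\alpha^2d\nu=0$. Since $\LL^{\rm s}$ is symmetric, \eqref{sym} gives
$$\hbar^{-1}\big\la[\LL^{\rm s},\Op(\alpha)]w,w\big\ra\to0 .$$
On the other hand $\Op(\alpha)$ commutes with $L_0$. By the symbolic calculus the modulus of the left-hand side tends to
$$2\ka_*\,|\mu_{P_*}'(t_*)|\;{\rm tr}\big(\Sigma\,\Theta(t_*,\ka_*)\big)\;\nu(\{(t_*,\ka_*)\}).$$
This is positive, by regularity and Lemma \ref{l:model}(i). Hence no such point exists and $\nu=0$, which contradicts \eqref{wb}. Proposition \ref{p:BS} is proved. \rule{2mm}{2mm}

\section{Choice of the winding number and proof of Theorem \ref{t:crit}}\label{s:pf}

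In this section we first find non-resonant pairs and then solve the equation.

\subsection{Proof of Theorem \ref{t:crit}}

Put $b=\min\{1,p-1\}$ and fix $m$ with $(m-4)b>3$. Choose $\delta$ so that $X_P$ satisfies all the hypotheses, including \eqref{slope}, for $|P-P_0|\le\delta$.

We claim that for small $\e$ any $r+1$ consecutive integers in the given range include an $N$ with $(\e,2\pi\e N)$ non-resonant. If not, there are sequences $\e\to0$ and $P\to P_*$ such that $(\e,P+2\pi\e l)$ is resonant for $l=0,\dots,r$. Apply Proposition \ref{p:BS} successively to these $r+1$ sequences. There are at most $r$ pairs $(j,\beta)$ with $\beta\in\mathcal B_j$, so two indices $l<l'$ yield the same pair. Then
$$1=\lim\exp\Big(\frac i\e\big[S_j(P+2\pi\e l')-S_j(P+2\pi\e l)\big]\Big)=e^{2\pi i(l'-l)S_j'(P_*)},$$
contrary to \eqref{slope} at $P_*$.

Now let $(\e,P)$ be non-resonant, and put $\|\cdot\|_*=\|\cdot\|_{L^2(M_\e)}+\|\cdot\|_\infty$. The orthogonal projection $\Pi^\perp$ onto $(i\Psi)^\perp$ is uniformly bounded in this norm. If $\mathcal L^\perp v=F$, then $\|v\|\le\e^{-3}\|F\|$. Also $\mathcal Lv=F+c\,i\Psi$, with $|c|\le C\e^m\|v\|$ by \eqref{iPsi}. Elliptic estimates on unit balls of $M_\e$ then give $\|v\|_*\le C\e^{-3}\|F\|_*$.

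Write $\F(\Psi+v)=\F(\Psi)+\mathcal Lv+\mathcal R(v)$. On the ball $\|v\|_*\le\e^{m-4}$ we have
$$\|\mathcal R(v_1)-\mathcal R(v_2)\|_*\le C\e^{(m-4)b}\|v_1-v_2\|_* .$$
By Proposition \ref{p:app} and the choice of $m$, the map $v\mapsto-(\mathcal L^\perp)^{-1}\Pi^\perp(\F(\Psi)+\mathcal R(v))$ is a contraction of this ball. Its fixed point gives $\psi=\Psi+v\in H^2\cap L^\infty$ with $\F(\psi)=c\,i\Psi$ for some real $c$. By \eqref{gauge}, $c\,{\rm Re}\int\Psi\overline\psi=0$, so $c=0$. Thus $\psi$ is a solution, classical by elliptic regularity, and the theorem holds with $X'=X_{P,\e}$. \rule{2mm}{2mm}

\subsection{Proof of Corollary \ref{c:main}}

A diagonal argument in the definition shows that, for fixed $V$,
\begin{equation}\label{closed}
\hbox{a $C^\infty$ limit of attained configurations is attained.}
\end{equation}

(i) In both cases $V^{a-1/2}$ is constant, since $a=\frac12$ for $p=\frac{n+2}{n-2}$. So \eqref{omega} is solved on any curve by a constant $\mu$. Put $\ell=\int_\g\sqrt V\,ds$. Then $f'=\sqrt V\,P/\ell$, and
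$$E=V^{a-\frac12}\,\ell\,(1+P^2/\ell^2)^a .$$
The derivative of this expression in $\ell$ is a positive multiple of $1-2a\mu^2$. Hence $X$ is stationary and, for $\mu\ne\mu_*$, non-degenerate, and the curve does not move with $P$.

For $\mu\notin\mathcal N\cup\{0,\mu_*\}$ the configuration is regular. The $\Lambda_j$ are circles $\ka=\ka^{(j)}(\mu)$, and
$$P=\frac{\ell\mu}{\sqrt{1-\mu^2}},\qquad S_j=\frac{\pm\,\ell\,\ka^{(j)}(\mu)}{\sqrt{1-\mu^2}} .$$
If $S_j'$ were constant on an interval, we would have $\ka^{(j)}=c_0\mu+c_1\sqrt{1-\mu^2}$ there, against Lemma \ref{l:rigid}. The slopes excluded by \eqref{slope} form a closed discrete set. So Theorem \ref{t:crit} applies for a dense set of $\mu\in[0,1)$, and \eqref{closed} gives all other values.

(ii) If $S$ is not affine with integer slope near $P_0$, there are values $P\ne0$ arbitrarily close to $P_0$ with $S'(P)\notin\Z$. If $P_0=0$ we can take them positive, because the symmetry $f\mapsto-f$ makes $S$ even. As $r=1$, Theorem \ref{t:crit} and \eqref{closed} show that $X$ is attained.

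If ${\bf H}\equiv0$, then $\n^NV=0$ on $\g$ and the curve does not move. By \eqref{omega} and \eqref{Ssmall}, $P$ is an odd and $S$ an even analytic function of $\A$, on the symmetric interval where $\max|\mu|<\mu_0$. An affine relation between them would hold on this whole interval, and would force $S$ to be constant. But for $\A\ne0$ we have $S>\ka_0\int_\g\sqrt V\,ds$, which is the value at $\A=0$. \rule{2mm}{2mm}

\section{Generic potentials and proof of Theorem \ref{t:gen}}\label{s:gen}

Let $\mathcal X$ be the set of pairs $(V,X)$ with $V\in\mathcal V$ and $X$ stationary and elliptic for $V$. It is second countable in the $C^\infty$ topology. Let $\mathcal G\subset\mathcal X$ consist of the pairs which satisfy the hypotheses of Theorem \ref{t:crit}. In this section we show that $\mathcal G$ is dense, and conclude by a category argument.

\subsection{Perturbing the potential}

\begin{pro}\label{p:dense}
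The set $\mathcal G$ is dense in $\mathcal X$.
\end{pro}

\begin{pf}
Take $(V,X)\in\mathcal X$. We keep $\g$ fixed throughout. Let $v$ be a function on $\g$ close to $V|_\g$, and let $A$ be a number close to $\A$. By ellipticity, the equation $\omega(\mu)=Av^{1/2-a}$ determines a nearby $\mu$, and hence $k$ and $f'$. We can then modify $V$ slightly near $\g$, so that its restriction is $v$ and its normal gradient satisfies \eqref{stat}. Thus $(v,A)$ can be varied freely within $\mathcal X$.

{\em Step 1: regularity.} The critical values of $\omega(\mu)$ are $A$ times those of $v^{1/2-a}$. The latter form a null set by Sard's theorem, and only finitely many points of $\mathcal N$ are relevant. So the configuration is regular for almost every $A>0$ near $\A$. We work near such a pair $(v,A)$.

{\em Step 2: the slopes on a fixed curve.} On the fixed curve, $P$ and $S_j$ are functions of $(v,A)$, and $\pa_AP\ne0$ by \eqref{omega}. Put
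$$\sigma_j(v,A)=\pa_AS_j/\pa_AP .$$
We claim that $\sigma_j$ is not constant on any open set. Suppose that it equals $c_0$ on one. Let $I\subset\g$ be a closed interval on which $\mu\notin\mathcal N$ and over which $\Lambda_j$ is not empty. Over $I$ the curve $\Lambda_j$ consists of analytic graphs $\ka=\ka^{(i)}(\mu(s))$. With our orientation they contribute $\int_Ik\,\Xi(\mu)\,ds$ to $S_j$, where
$$\Xi=\sum_i{\rm sign}\big(\rho'(\ka^{(i)})\big)\,\ka^{(i)},\qquad\quad\Xi'=\sum_i\frac1{|\rho'(\ka^{(i)})|}.$$
Regard $\Omega=k\,(\Xi(\mu)-c_0\mu)$ as a function of the two real variables $(v,A)$. Differentiating $\pa_A(S_j-c_0P)=0$ along variations of $v$ supported in $I$, we get $\pa_v\pa_A\Omega=0$ on an open subset of $\R^2$. So $\Omega$ is locally the sum of a function of $v$ and a function of $A$. By \eqref{omega} it also satisfies $\Omega(\lambda^2v,\lambda^{2a-1}A)=\lambda\,\Omega(v,A)$. Hence
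$$\Omega=c_1\sqrt v+c_2A^{1/(2a-1)},$$
where the last term is absent if $a=\frac12$. Since $v=k^2(1-\mu^2)$ and $A=\mu k^{2a-1}$, this means
\begin{equation}\label{Xi}
\Xi(\mu)=c_0\mu+c_1\sqrt{1-\mu^2}+c_2\mu^{1/(2a-1)}
\end{equation}
on an open interval.

If $\rho'$ does not vanish on $\Lambda_j$, then $\Lambda_j$ projects into an arc of $\tilde{\mathcal C}$ on which $\rho$ is injective. So $\Xi$ has a single term, and \eqref{Xi} contradicts Lemma \ref{l:rigid}. If instead $\rho'$ vanishes at a point of $\Lambda_j$ over $s_*$, take $I$ close to $s_*$, on a side from which $\Lambda_j$ reaches that point. By analyticity \eqref{Xi} holds up to $\mu(s_*)\in(0,1)$, so $\Xi'$ stays bounded there. This contradicts the formula for $\Xi'$, and the claim is proved.

By the claim, after a further small change of $(v,A)$ we have $l\sigma_j\notin\Z$ for all $j$ and $1\le l\le r$.

{\em Step 3: the motion of the curve.} Let $V_\tau=V+\tau\vartheta$, where $\vartheta\in C_c^\infty(M)$ equals $\frac12{\rm dist}(\cdot,\g)^2$ near $\g$. This does not change $V$ or $\n V$ on $\g$. So $X$ stays stationary, elliptic and regular, with the same $\sigma_j$. By \eqref{grad}, $\mathfrak J$ becomes $\mathfrak J+\tau ak^{2a-2}$.

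The operator $B=(ak^{2a-2})^{-1}\mathfrak J$ is self-adjoint in $L^2(k^{2a-2}ds)$ and has compact resolvent. Hence $X$ is non-degenerate for $\tau$ outside a discrete set. For such $\tau$, differentiate \eqref{stat} in $P$ and eliminate the phase. The normal velocity of the curve $\g_P$ is then $\Phi_\tau=(B+\tau)^{-1}F$, for a smooth section $F$ independent of $\tau$. The variation of the phase is the one on the fixed curve, plus a linear function of $\Phi_\tau$. Therefore
$$S_j'(P_0)=\sigma_j+\lambda_j(\Phi_\tau),$$
where $\lambda_j$ is a continuous linear functional on smooth sections. It involves only $V$ and $\n V$ on $\g$, so it does not depend on $\tau$.

The right-hand side is meromorphic in $\tau\in\mathbb C$. By the spectral theorem and ellipticity, $\Phi_\tau\to0$ in $C^\infty$ as $\tau\to i\infty$. So this function is either non-constant or identically $\sigma_j$. In both cases \eqref{slope} holds for all real $\tau$ outside a countable set, and we take $\tau$ small.
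\end{pf}

\subsection{Sufficiency of stationarity}

Let $\pi:\mathcal X\to\mathcal V$ be the projection, and let $(O_q)$ be a countable base of $\mathcal X$. The hypotheses of Theorem \ref{t:crit} are open and include non-degeneracy. So $\mathcal U_q=\pi(O_q\cap\mathcal G)$ is open in $\mathcal V$, by the implicit function theorem. By Proposition \ref{p:dense}, $\pi(O_q)\subset\overline{\mathcal U_q}$. The boundary of an open set is nowhere dense, and therefore
$$\mathcal V_0=\mathcal V\setminus\bigcup_q\pa\,\mathcal U_q$$
is residual.

Let $V\in\mathcal V_0$ and $(V,X)\in\mathcal X$. For each $O_q$ containing $(V,X)$ we have $V\in\overline{\mathcal U_q}\setminus\pa\,\mathcal U_q=\mathcal U_q$. Hence $X$ is a limit of configurations which satisfy the hypotheses of Theorem \ref{t:crit} for the same potential $V$. By that theorem and \eqref{closed}, $X$ is attained.

\subsection{Necessity of stationarity}\label{ss:nec}

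Let $V\in\mathcal V$ be arbitrary and let $X$ be attained. By elliptic estimates and interpolation, $\e\n(\psi_\e-\psi_\e^{X_\e})\to0$ uniformly. Outside a tube of radius $C\e$ around $\g_\e$ we have $|\psi_\e|^{p-1}\le V_1/2$. Kato's inequality, the maximum principle and gradient estimates then give
\begin{equation}\label{decay}
|\psi_\e|+\e|\n\psi_\e|\le Ce^{-c\,{\rm dist}(\cdot,\g_\e)/\e}.
\end{equation}

Let $\phi$ be a real function and $\Upsilon$ a vector field, both smooth with compact support, and let $\mathcal E_\e$ be the energy density of $\psi_\e$. Testing the equation with $i\phi\psi_\e$ and with $\Upsilon\cdot\n\psi_\e$ gives
$$\int{\rm Im}(\overline{\psi_\e}\n\psi_\e)\cdot\n\phi=0,$$
$$\int\Big[\mathcal E_\e\,{\rm div}\,\Upsilon-\e^2{\rm Re}\,\n\Upsilon(\n\psi_\e,\n\overline{\psi_\e})+\tfrac12(\Upsilon\cdot\n V)|\psi_\e|^2\Big]=0 .$$
Divide these by $\e^{d-1}$ and $\e^d$ respectively. By \eqref{decay} we may replace $\psi_\e$ by its profile in the limit. Using \eqref{ids}, we obtain
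$$\int_\g k^{2a-2}f'\phi'\,ds=0,\qquad\int_\g\Big[k^{2a}(1-2a\mu^2)\,{\rm div}_\g\Upsilon+ak^{2a-2}\,\Upsilon\cdot\n V\Big]ds=0 .$$
These identities give \eqref{stat}, and the proof of Theorem \ref{t:gen} is complete. \rule{2mm}{2mm}

\medskip

Finally we justify Remark \ref{r:main}(b). On a rectangular flat torus take $V=V(x_2)\in\mathcal V$, equal to a constant plus $x_2^3$ near $x_2=0$. Let $\g$ be an $x_1$-circle in $\{x_2=0\}$, and let $f'$ be any constant. This configuration is stationary. Every solution satisfies $\int\pa_2V\,|\psi_\e|^2=0$. If the configuration were attained, a neighborhood of $\g$ would contribute at least $c\,\e^{d+2}$ to this integral, while the rest would be exponentially small by \eqref{decay}. So it is not attained.

\end{document}
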